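# Joint Sparse Recovery With Arbitrary Sampling Matrices Using Annealed Reweighting Pursuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known polynomial-time guarantees for recovering $r$ jointly $K$-sparse vectors are of two kinds. Subspace methods need only a Kruskal rank condition on the sampling matrix $A\in\mathbb R^{m\times n}$, but they need about $K$ measurement vectors. Methods for $r\ll K$ need an assumption such as restricted isometry or incoherence. We show that random signals allow both advantages at once. We give a polynomial-time algorithm, annealed reweighting pursuit (ARP), which for fixed accuracy $\epsilon$ and fixed confidence uses
$$r=O\big(\log\rho\cdot\log(n\rho)\cdot\log\log(n\rho)\big)$$
measurement vectors, where $\rho$ bounds the signal-to-noise ratio. For uncorrelated sources, ARP finds the support exactly whenever the weakest source, multiplied by the smallest singular value of any $\lceil(1+\epsilon)K\rceil$ columns, exceeds a constant multiple of the noise level. In the noiseless case, $\operatorname{krank}(A)\ge(1+\epsilon)K$ is therefore sufficient, and the conditioning of $A$ enters only through its logarithm. We also show, with no condition at all on $A$, that the mean square error of ARP in estimating the noiseless measurements is at most $(1+\epsilon)K\sigma^2$. Here $\sigma^2$ is the noise variance, and $K\sigma^2$ is the error of oracle least squares. Correlated sources cost a factor equal to the condition number of their correlation matrix.

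## I. Introduction

Many problems in array processing, channel estimation and brain imaging supply multiple measurement vectors (MMV)
$$y_i=Ax_i+w_i,\qquad i=1,\dots,r, \tag{1}$$
where $A\in\mathbb R^{m\times n}$ is known, $w_i$ is noise, and the $x_i$ share an unknown support $S$ of size $K$. Joint sparse recovery asks for $S$ and $X=[x_1,\dots,x_r]$ given $Y=[y_1,\dots,y_r]$.

If $X$ has rank $K$ and there is no noise, the problem is easy for essentially every matrix. MUSIC [2], rank aware order recursive matching pursuit (RA-ORMP) [3], and the signal space matching pursuit (SSMP) of Kim, Wang, Nguyen and Shim [1] all succeed when $\operatorname{krank}(A)\ge K+1$. The columns of $A$ may be arbitrarily coherent.

This universality is lost when $r\ll K$. The extensions of MUSIC in [4], [5] need $K-r$ correct indices from another method. The guarantee for SSMP needs the restricted isometry property (RIP) with a constant below $0.62$, so a single pair of similar columns voids it. Analyses for random signals assume incoherence or an RIP-type condition [6], [7], and other results assume a Gaussian matrix [8] or a restricted eigenvalue condition [9]. In applications, however, $A$ is often fixed by physics and highly coherent. For a single worst-case vector and an arbitrary matrix, even very crude sparse approximation is intractable [10].

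This leaves a basic question. *How many measurement vectors make sparse recovery tractable for an arbitrary sampling matrix?* We show that for random signals the number is polylogarithmic in $n$ and the signal-to-noise ratio. For uncorrelated sources, our results read as follows.

1. We introduce the ARP algorithm (Section II). It recovers any given support with high probability if
$$c_{\min}\,\nu_k^2\ge 10\sigma^2/\epsilon,\qquad k=\lceil(1+\epsilon)K\rceil,$$
where $c_{\min}$ is the power of the weakest source and $\nu_k$ is the smallest singular value of any $k$ columns of $A$ (Theorem 1).

2. Without noise, $\operatorname{krank}(A)\ge(1+\epsilon)K$ suffices, with about $\log^2(n/\nu_k)$ measurement vectors (Corollary 1). After an inverse-polynomial random perturbation, any matrix with slightly more than $k$ rows has $\log(1/\nu_k)=O(\log n)$ (Proposition 3). Under the hypotheses of Theorem 1, order $\log n$ vectors can be necessary for every method (Proposition 4).

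3. For every $A$, including matrices for which $S$ is not identifiable, ARP estimates $Ax$ with mean square error at most $(1+\epsilon)K\sigma^2$ (Theorem 2). It also selects at most $(1+\epsilon)K$ columns on average, whose least squares fit has error $O(K\sigma^2/\epsilon)$ (Theorem 3).

The following notation is used throughout.

- $\Omega=\{1,\dots,n\}$ with $n\ge2$, and $\mathbf 1$ is the all-ones vector.
- $a_j$ is the $j$-th column of $A$. Without loss of generality, $\|a_j\|_2=1$.
- $A_J$ consists of the columns indexed by $J$, and $\Pi_J$ is the orthogonal projection onto their span.
- $\operatorname{krank}(A)$ is the largest $k$ such that every $k$ columns are linearly independent.
- $M'$ is the transpose of $M$, $M^\dagger$ is its pseudoinverse, and $\preceq$ is the positive semidefinite order.
- Logarithms are natural unless a base is shown.

## II. The Proposed ARP Algorithm

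### A. Preliminaries

The pairs $(x_i,w_i)$ in (1) are independent copies of a pair $(x,w)$. Put $y=Ax+w$ and
$$C=\mathbb E\,xx',\qquad G=ACA',\qquad Q=\mathbb E\,ww',\qquad R=\mathbb E\,yy'.$$
We make four assumptions.

- **(A1)** $x$ is supported on a fixed set $S$ of size $K\ge1$, and $C_{SS}$ is positive definite.
- **(A2)** $\mathbb E\,xw'=0$ and $Q\preceq\sigma^2I$ for a known $\sigma>0$. Thus $R=G+Q$, and $Q=0$ is allowed.
- **(A3)** $R\preceq\rho\sigma^2I$ for a known $\rho\ge2$.
- **(A4)** $\mathbb E(u'y)^4\le\kappa\,(\mathbb E(u'y)^2)^2$ for all $u\in\mathbb R^m$ and a known $\kappa$.

Independent zero-mean Gaussian or 2-PAM ($\pm1$) sources, with arbitrary powers and independent Gaussian noise, satisfy (A4) with $\kappa=3$.

Let $c_{\min}=\min_{j\in S}C_{jj}$, and let $\chi$ be the condition number of the correlation matrix $(C_{ij}/\sqrt{C_{ii}C_{jj}})_{i,j\in S}$. Uncorrelated sources have $\chi=1$, whatever their powers. Note that $\chi$ does not depend on $A$. In the algorithm and in all proofs, the data are divided by $\sigma$, so that $\sigma=1$.

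Greedy algorithms maintain a set of columns. ARP maintains a positive weight for each column instead.

**Definition 1 (Soft projections).** For $\gamma\in(0,\infty)^n$, let
$$\Sigma(\gamma)=I+\sum_{j\in\Omega}\gamma_ja_ja_j',\qquad N(\gamma)=\Sigma(\gamma)^{-1},\qquad P(\gamma)=I-N(\gamma),$$
$$q_j(\gamma)=a_j'Na_j,\qquad s_j(\gamma)=a_j'NRNa_j=\mathbb E(a_j'Ny)^2 .$$

We drop the argument $\gamma$ when it is clear. If the weights tend to infinity on $J$ and to zero elsewhere, then $P\to\Pi_J$. For columns outside the span of $A_J$, the ratio $s_j/q_j$ then becomes the expected selection statistic of order recursive matching pursuit [12]. So $\operatorname{tr}P$ plays the role of the number of selected columns.

We have $0\preceq P\preceq I$. Since $\gamma_ja_ja_j'\preceq\Sigma$ and $N(\Sigma-I)=P$,
$$\gamma_jq_j\le1,\qquad \sum_{j\in\Omega}\gamma_jq_j=\operatorname{tr}P. \tag{2}$$
Increasing weights decreases $N$ in the semidefinite order. It therefore decreases every $q_j$ and increases $\operatorname{tr}P$.

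### B. Algorithm Description

Fix an accuracy $\epsilon\in(0,1]$ and a failure probability $\zeta\in(0,\frac12]$. Set
$$\eta=\frac{\epsilon}{50},\qquad \tau=1+\eta,\qquad \gamma_0=\frac{\eta^2}{n},\qquad t_\ell=\min\Big\{1,\frac{\tau^\ell}{\rho}\Big\},$$
$$L_0=\lceil\log_\tau\rho\rceil,\qquad L_1=\lceil L_0/\eta\rceil,\qquad L=L_0+L_1,$$
$$U=\lceil\log_\tau(\rho/\gamma_0)\rceil,\qquad T=2U,\qquad \beta=\frac{\eta\zeta}{16LT^2}.$$
Note that $t_\ell=1$ for $\ell\ge L_0$, that $\tau^5\le1.11$, and that $\tau^{10}\le e^{\epsilon/5}\le1+\epsilon/4$.

Second moments are estimated by the median of means [14]. A *batch of level $\beta$* consists of $g$ groups of $\lceil16\kappa/\eta^2\rceil$ unused measurement vectors, where $g$ is the least odd integer with $g\ge2\log_2(1/\beta)$. To estimate $\mathbb E(u'y)^2$, we average $(u'y_i)^2$ within each group and take the median of these averages.

ARP runs $L$ stages of $T$ rounds. Each round raises the weight of every column whose statistic exceeds a threshold. The threshold is lowered gradually during the first $L_0$ stages. All weights are shrunk after each stage, so that early mistakes fade.

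**Algorithm 1 (ARP).**

*Input:* $A$, $Y$, the parameters above, and a list size $k\le\min\{m,n\}$.

1. Set $\gamma=\gamma_0\mathbf 1$.
2. For $\ell=1,\dots,L$:
   - **(a) Raise.** Repeat $T$ times. From one new batch of level $\beta$, compute estimates $\hat s_j$ of $s_j(\gamma)$ for all $j\in\Omega$. Then multiply $\gamma_j$ by $\tau$ simultaneously for all $j$ with
   $$\gamma_j<\rho\quad\text{and}\quad t_\ell\,\hat s_j>\tau^4q_j(\gamma). \tag{3}$$
   - **(b) Record.** Set $\gamma^\ell=\gamma$, $N_\ell=N(\gamma)$ and $P_\ell=P(\gamma)$.
   - **(c) Shrink.** Replace $\gamma$ by $\gamma/\tau+\gamma_0\mathbf 1$.
3. Set $\bar P=\frac1{L_1}\sum_{\ell=L_0+1}^{L}P_\ell$.
4. Let $J$ consist of $k$ indices with the smallest values of $\bar q_j=a_j'(I-\bar P)a_j$.
5. From a new batch of level $\zeta/(2n)$, estimate the second moment of each entry of $A_J^\dagger y$. Let $\hat S$ contain those $j\in J$ whose estimate exceeds $3v_j$, where $v_j=[(A_J'A_J)^{\dagger}]_{jj}$.

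*Output:* $\bar P$, $\hat S$, and the matrix $\hat X$ that equals $A_{\hat S}^\dagger Y$ on the rows in $\hat S$ and is zero elsewhere.

Steps 1–3 do not use $k$, $K$, $C$ or $\chi$. Let $\Lambda=\log(n\rho/\epsilon)$. Since $L=O(\epsilon^{-2}\log\rho)$ and $T=O(\epsilon^{-1}\Lambda)$, the total number of measurement vectors is
$$r=O\Big(\frac{\kappa}{\epsilon^5}\,\log\rho\cdot\Lambda\cdot\log\frac{\Lambda}{\epsilon\zeta}\Big). \tag{4}$$
This number does not depend on $K$, $m$ or $A$. The algorithm uses $O(rm^2(m+n))$ arithmetic operations. The weights stay in $[\gamma_0,\tau\rho]$, so every matrix inverted in Step 2 has condition number at most $1+2n\rho$.

## III. Exact Joint Sparse Recovery via ARP

The analysis has two parts. First, $P_\ell$ nearly preserves every column in the support. Second, on average, $P_\ell$ has squared Frobenius norm at most about $\chi K$, so it cannot nearly preserve many other independent columns.

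### A. Definitions and Lemmas

**Definition 2.** For $k\le\min\{m,n\}$, let $\nu_k=\min_{|J|=k}\sigma_{\min}(A_J)$.

Thus $\nu_k>0$ if and only if $\operatorname{krank}(A)\ge k$. An RIP constant bounded away from one forces $\nu_k$ to be at least a constant. Here $\nu_k$ may be arbitrarily small.

We compare ARP with the reference quantities
$$q_j^*=a_j'R^\dagger a_j,\qquad d=\operatorname{tr}(R^\dagger G).$$
The number $1/q_j^*$ is Capon's spectrum [13], and part (ii) below is its variational characterization.

**Lemma 1.** For every $\gamma$, the following statements hold.

1. (i) $1/\rho\le q_j^*\le\chi/C_{jj}$ for $j\in S$.
2. (ii) $s_j\ge q_j^2/q_j^*$ for $j\in S$.
3. (iii) If $q_j\le c\,q_j^*$ for all $j\in S$, then $\operatorname{tr}(NG)\le c\chi d$.
4. (iv) $\operatorname{tr}(G)/\rho\le d\le K$.

*Proof.* See Appendix A. ∎

**Definition 3 (Potential).** For $t\in(0,1]$, let
$$F_t(\gamma)=\tau^2\log\det\Sigma+\operatorname{tr}\big(N(I+tG)\big)-m .$$

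Every eigenvalue $\lambda$ of $\Sigma$ satisfies $\lambda\ge1$ and $\log\lambda+1/\lambda\ge1$. Hence $F_t\ge0$. The next two lemmas describe how the two moves of ARP change $F_t$. Their right-hand sides are evaluated at $\gamma$.

**Lemma 2.** Let $\gamma^+$ be obtained by multiplying $\gamma_j$ by $\tau$ for all $j$ in a set $B\subseteq\Omega$. Then
$$F_t(\gamma^+)-F_t(\gamma)\le\eta\sum_{j\in B}\gamma_j\Big(\tau^2q_j-\frac{t s_j}{\tau}\Big).$$

**Lemma 3.** Let $\gamma^-=\gamma/\tau+\gamma_0\mathbf 1$. Then $N(\gamma^-)\preceq\tau N$, and
$$F_t(\gamma^-)-F_t(\gamma)\le\eta\Big[t\operatorname{tr}(NG)+2\eta-t\operatorname{tr}(N^2G)-\operatorname{tr}P^2-\eta\operatorname{tr}P\Big].$$

*Proof.* See Appendix B for both lemmas. ∎

Lemma 2 holds however many columns are raised and however coherent they are. This is why no RIP is needed.

We call an index $j$ *accurate* in a round if $s_j/\tau\le\hat s_j\le\tau s_j$.

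**Lemma 4.** For fixed $u$, a batch of level $\beta$ estimates $\mathbb E(u'y)^2$ within a factor $\tau$ with probability at least $1-\beta$, and likewise for any other level. Moreover, there is an event $\mathcal E$ of probability at least $1-\zeta/2$, determined by the batches of Step 2, on which the following hold.

- **(E1)** In every round, $\sum_{j\text{ inaccurate}}\gamma_jq_j\le\frac{\eta}{4T}\operatorname{tr}P$.
- **(E2)** In every stage, every index is accurate in at least $U$ rounds.

*Proof.* See Appendix C. ∎

### B. Performance Guarantee of ARP

We first show that no column of the support is left behind.

**Proposition 1.** On $\mathcal E$, for every stage $\ell$ and every $j\in S$,
$$t_\ell\,q_j(\gamma^\ell)\le\tau^5q_j^*. \tag{5}$$
Consequently, with $H=\tau^5\chi d$,
$$t_\ell\operatorname{tr}(N_\ell G)\le H. \tag{6}$$

*Proof.* Suppose that (5) fails for some $\ell$ and $j$. Weights only increase in Step 2(a), so $t_\ell q_j>\tau^5q_j^*$ holds throughout that step, including at its end. In particular, $q_j>1/\rho$ by Lemma 1(i). Hence $\gamma_j<\rho$ throughout, by (2).

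In any round in which $j$ is accurate, Lemma 1(ii) gives
$$t_\ell\hat s_j\ge\frac{t_\ell s_j}{\tau}\ge\frac{t_\ell q_j}{\tau q_j^*}\,q_j>\tau^4q_j .$$
So (3) holds and $\gamma_j$ is raised. By (E2), this happens at least $U$ times. Therefore $\gamma_j^\ell\ge\tau^U\gamma_0\ge\rho$, a contradiction. This proves (5), and (6) follows from Lemma 1(iii). ∎

Next we bound the cost of all raises, including those of incorrect columns. Define
$$E_\ell=t_\ell\operatorname{tr}(N_\ell^2G)+\operatorname{tr}P_\ell^2+\frac\eta2\operatorname{tr}P_\ell .$$
All three terms are nonnegative.

**Proposition 2.** On $\mathcal E$,
$$\frac1{L_1}\sum_{\ell=L_0+1}^{L}E_\ell\le\Big(1+\frac\epsilon4\Big)\chi d+\frac{\epsilon}{20}\le\Big(1+\frac\epsilon2\Big)\chi K. \tag{7}$$

*Proof.* Let $\Phi_\ell$ be the value of $F_{t_\ell}$ at the start of stage $\ell$, and let $\Phi_{L+1}$ be the value of $F_1$ after the last stage. We bound the three changes that lead from $\Phi_\ell$ to $\Phi_{\ell+1}$.

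**• Raising.** If $j$ is raised and accurate, then $t_\ell s_j>\tau^3q_j$ by (3), so its term in Lemma 2 is negative. By (E1), one round therefore increases $F_{t_\ell}$ by at most $\eta\tau^2\frac{\eta}{4T}\operatorname{tr}P$. During Step 2(a) we have $\operatorname{tr}P\le\operatorname{tr}P_\ell$. Since $\tau^2\le2$,
$$F_{t_\ell}(\gamma^\ell)\le\Phi_\ell+\frac{\eta^2}{2}\operatorname{tr}P_\ell. \tag{8}$$

**• Shrinking.** By Lemma 3 and (6), Step 2(c) increases $F_{t_\ell}$ by at most
$$\eta\,(H+2\eta-E_\ell)-\frac{\eta^2}{2}\operatorname{tr}P_\ell. \tag{9}$$

**• Annealing.** We have $0\le t_{\ell+1}-t_\ell\le\eta t_\ell$, and $N\preceq\tau N_\ell$ after shrinking. By (6), replacing $t_\ell$ by $t_{\ell+1}$ increases the potential by at most $\eta\tau H\le2\eta H$. There is no increase when $\ell\ge L_0$.

**• Summing over the stages.** The terms in $\operatorname{tr}P_\ell$ displayed in (8) and (9) cancel. Thus
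$$0\le\Phi_{L+1}\le\Phi_1+\eta L(H+2\eta)+2\eta HL_0-\eta\sum_{\ell=1}^{L}E_\ell. \tag{10}$$
At the initial weights, $\log\det\Sigma\le n\gamma_0=\eta^2$ and $N\preceq I$. Since $t_1\le\tau/\rho$, Lemma 1(iv) gives
$$\Phi_1\le2\eta^2+\tau d\le H+2\eta .$$
Drop the terms $E_\ell$ with $\ell\le L_0$ from (10) and divide by $\eta L_1$. This yields
$$\frac1{L_1}\sum_{\ell>L_0}E_\ell\le(H+2\eta)\Big(1+\frac{3L_0}{L_1}+\frac1{\eta L_1}\Big).$$
Here $L_0/L_1\le\eta$ and $1/(\eta L_1)\le1/L_0\le\eta/\log2$. The last factor is thus at most $1+5\eta\le\tau^5$. The average is therefore at most $\tau^{10}\chi d+2\eta\tau^5$, which gives the first inequality in (7). The second follows from $d\le K$ and $\chi K\ge1$. ∎

We can now prove the main result.

**Theorem 1.** Assume (A1)–(A4), and let $A$ be any matrix with unit-norm columns. Suppose that $(1+\epsilon)\chi K\le k\le\min\{m,n\}$ and
$$c_{\min}\,\nu_k^2\ge\frac{10\chi\sigma^2}{\epsilon}. \tag{11}$$
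Then ARP, using the number of measurement vectors in (4), returns $\hat S=S$ with probability at least $1-\zeta$. In that case, $\hat X$ is the oracle least squares estimate, and $\hat X=X$ if there is no noise.

*Proof.* Assume that $\mathcal E$ holds. We first show that $S\subseteq J$.

**• Upper bound of $\bar q_i$ on the support.** For $i\in S$, (5), Lemma 1(i) and (11) give
$$\bar q_i\le\frac{\tau^5\chi}{c_{\min}}\le\frac{1.11\,\epsilon\nu_k^2}{10}<\frac{\epsilon\nu_k^2}{8}. \tag{12}$$

**• Lower bound of $\max_{j\in J}\bar q_j$.** By convexity and (7),
$$\|\bar P\|_F^2\le\frac1{L_1}\sum_{\ell>L_0}\operatorname{tr}P_\ell^2\le\frac{1+\epsilon/2}{1+\epsilon}\,k\le\Big(1-\frac\epsilon4\Big)k .$$
We also have $A_JA_J'\succeq\nu_k^2\Pi_J$, $I-\bar P\succeq0$ and $\|\Pi_J\|_F=\sqrt k$. Hence
$$\sum_{j\in J}\bar q_j=\operatorname{tr}\big((I-\bar P)A_JA_J'\big)\ge\nu_k^2\big(k-\sqrt k\,\|\bar P\|_F\big)\ge k\,\frac{\epsilon\nu_k^2}{8}. \tag{13}$$
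By (12) and (13), every $i\in S$ satisfies $\bar q_i<\max_{j\in J}\bar q_j$. Since $J$ collects the $k$ smallest values, $S\subseteq J$.

**• Pruning.** Put $z=A_J^\dagger y$. Since $S\subseteq J$ and $A_J$ has full column rank, $z=x_J+A_J^\dagger w$. By (A2),
$$C_{jj}\le\mathbb E z_j^2\le C_{jj}+v_j,\qquad 0<v_j\le\nu_k^{-2}.$$
So $\mathbb Ez_j^2\le v_j$ for $j\in J\setminus S$, while (11) gives $\mathbb Ez_j^2\ge10v_j$ for $j\in S$. The last batch is independent of $J$. By Lemma 4, all $k$ estimates are within a factor $\tau$ with conditional probability at least $1-\zeta/2$. The threshold $3v_j$ then separates the two cases. ∎

In the noiseless case, $\sigma$ is a free parameter, so (11) can always be met when $\nu_k>0$. For the two signal models used in the experiments of [1], this gives the following.

**Corollary 1.** Let $Y=AX$, where the entries in the $K$ nonzero rows of $X$ are i.i.d. standard Gaussian or 2-PAM. Let $k=\lceil(1+\epsilon)K\rceil$. Suppose that $\operatorname{krank}(A)\ge k$ and that a bound $0<\nu\le\nu_k$ is known. Then ARP recovers $X$ exactly with probability at least $1-\zeta$ from
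$$r=O\Big(\epsilon^{-5}\Lambda_\nu^2\log\frac{\Lambda_\nu}{\epsilon\zeta}\Big),\qquad\Lambda_\nu=\log\frac{2n}{\epsilon\nu},$$
measurement vectors.

*Proof.* Here $\chi=c_{\min}=1$, $\kappa=3$ and $R=A_SA_S'\preceq KI$. Apply Theorem 1 with $\sigma^2=\epsilon\nu^2/10$ and $\rho=K/\sigma^2$. ∎

The logarithmic dependence on $\nu_k$ is mild, because most matrices close to any given matrix have $\log(1/\nu_k)=O(\log n)$.

**Proposition 3.** Let $a_1^0,\dots,a_n^0\in\mathbb R^m$ be arbitrary unit vectors, and let $g_j$ be independent standard Gaussian vectors. For $0<\theta\le1$, put $b_j=a_j^0+\theta g_j$ and $a_j=b_j/\|b_j\|_2$. If $k\le n$ and $m\ge(1+\epsilon)k$, then with probability at least $1-2\zeta$,
$$\nu_k\ge\frac{\theta\,\zeta^{3/2}\,n^{-1/\epsilon}}{\sqrt{2kmn}} .$$

*Proof.* See Appendix D. ∎

Take $m\le n$, fix $\epsilon$ and $\zeta$, and let $\theta$ be any inverse polynomial in $n$. Then about $(1+\epsilon)^2K$ rows and $O(\log^2n\,\log\log n)$ measurement vectors suffice. This is so even when all columns are nearly parallel.

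The factor $\log n$ in (4) cannot be removed.

**Proposition 4.** Let $A=I_n$ with $n\ge2K$. Let the sources be independent $\mathcal N(0,10)$ variables and the noise be independent $\mathcal N(0,I)$. Theorem 1 applies with $\epsilon=1$, $k=2K$ and $\rho=11$, and for fixed $\zeta$ it gives $r=O(\log n\,\log\log n)$. Any method that recovers each support with probability at least $\frac12$ needs
$$r\ge\frac18\log\frac{n-K+1}{4}.$$

*Proof.* Fix $K-1$ indices of the support and draw the last uniformly from the remaining $n-K+1$. Compare each hypothesis with the model in which the last source is absent. The Kullback–Leibler divergence per measurement vector is $\frac12(10-\log11)<4$. So the mutual information between the last index and $Y$ is at most $4r$. By Fano's inequality, the success probability is at most $(4r+\log2)/\log(n-K+1)$. ∎

### C. Connection With Previous Efforts

Table I compares Corollary 1 with earlier guarantees.

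**Table I. Guarantees for noiseless joint sparse recovery**

| Method | Measurement vectors | Condition on $A$ | Polynomial time |
|---|---|---|---|
| MUSIC, RA-ORMP, SSMP [1]–[3] | $r\ge K$ | $\operatorname{krank}(A)\ge K+1$ | Yes |
| SA-MUSIC, SSMP [1], [4] | $r\ll K$ allowed | RIP-type | Yes |
| Average-case analyses [6]–[8] | $r\ll K$ allowed | Incoherent, RIP-type or Gaussian | Yes |
| Global likelihood maximizer [15] | $r\ge1$ | $\operatorname{krank}(A)\ge K+1$ | Not known |
| ARP | $\operatorname{polylog}(n/\nu_k)$ | $\operatorname{krank}(A)\ge(1+\epsilon)K$ | Yes |

The rank deficient guarantee of [1] covers all signals whose rows are in general position, for a restricted class of matrices. Theorem 1 requires random signals but allows arbitrary coherence. To our knowledge, it is the first polynomial-time guarantee of this kind with $r\ll K$.

Covariance matching [16] can handle $K>m$, under conditions on the Khatri–Rao product of $A$ and with an accurate sample covariance. For a single vector and an arbitrary design, Chandrasekaran, Meka and Stavropoulos [17] obtain small prediction error from a number of measurements polynomial in $K$ when the support is random. Our support is arbitrary, and the number of measurements is close to $K$.

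Several ingredients of ARP come from earlier work.

- The weights, the ratio $s_j/q_j$ and the potential come from sparse Bayesian learning [11]. Apart from $\tau^2$ and $t$, $F_t$ is the expected cost function of that method under white noise.
- Raising many weights simultaneously by a small factor goes back to parallel algorithms for positive linear programs [18].
- Jambulapati et al. [19] combine multiplicative weights with a homotopy to fit a nonnegative combination of known matrices. They access the target through chosen matrix–vector products, whereas we see only a few random samples.

The new step is the pair of Propositions 1 and 2. Together they give a global guarantee for this nonconvex problem after polylogarithmically many rounds, each of which needs only $n$ scalar variances.

## IV. Robustness of ARP to Measurement Noise

If (11) fails, the support may be unidentifiable, for instance when two columns coincide. One can still ask to estimate $Ax$. This section makes no assumption on $\nu_k$, $c_{\min}$, or the relation between $K$ and $m$, and it uses only Steps 1–3.

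When $Q=\sigma^2I$, there are two natural benchmarks. Oracle least squares, $\Pi_Sy$, has mean square error $K\sigma^2$ if $A_S$ has full column rank. The Wiener filter $GR^{-1}y$, which knows both $S$ and $C$, has error
$$\operatorname{tr}(G-GR^{-1}G)=\sigma^2d .$$
For Gaussian signals and noise, no estimator does better than the Wiener filter.

**Theorem 2.** Assume (A1)–(A4), and let $A$ be any matrix with unit-norm columns. With probability at least $1-\zeta/2$, the filter $\bar P$ satisfies
$$\mathbb E\|\bar Py-Ax\|_2^2\le\sigma^2\Big[\Big(1+\frac\epsilon4\Big)\chi d+\frac\epsilon{20}\Big]\le(1+\epsilon)\chi K\sigma^2,$$
where the expectation is over a new pair $(x,w)$.

*Proof.* We have $P_\ell y-Ax=P_\ell w-N_\ell Ax$. For $\ell>L_0$, (A2) gives
$$\mathbb E\|P_\ell y-Ax\|_2^2=\operatorname{tr}(N_\ell^2G)+\operatorname{tr}(P_\ell^2Q)\le E_\ell .$$
The error is a convex function of the filter, so the claim follows on $\mathcal E$ from Proposition 2. ∎

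For uncorrelated sources, ARP thus matches the Wiener filter up to a factor $1+\epsilon/4$ and an additive $\epsilon\sigma^2/20$. To denoise the observed vectors themselves, one can double $r$, learn a filter from each half, and apply it to the other half.

The weights also yield an explicit small set of columns. Let $\alpha=\eta/(2+\eta)$. Choose $\ell$ uniformly from $\{L_0+1,\dots,L\}$ and put $M=A\operatorname{diag}(\alpha\gamma^\ell)^{1/2}$. Then draw $\tilde S\subseteq\Omega$ with
$$\Pr(\tilde S=B\mid\ell)=\frac{\det(M_B'M_B)}{\det(I+MM')}. \tag{14}$$
This is a determinantal point process, which can be sampled in polynomial time [20].

**Theorem 3.** Under the assumptions of Theorem 2, with probability at least $1-\zeta/2$,
$$\mathbb E|\tilde S|\le(1+\epsilon)\chi K,\qquad \mathbb E\|\Pi_{\tilde S}\,y-Ax\|_2^2\le\frac{120\,\chi K\sigma^2}{\epsilon},$$
where the expectations are over $\ell$, $\tilde S$ and a new pair $(x,w)$.

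*Proof.* Assume that $\mathcal E$ holds, and fix $\ell$.

**• The expected projection.** We use an identity from [21] and include its proof. The numerators in (14) sum to $\det(I+MM')$. Apply this fact to $M$ with an extra column $v$, and keep only the subsets that contain that column. This gives
$$\sum_B\det(M_B'M_B)\,\|(I-\Pi_B)v\|_2^2=\det(I+MM'+vv')-\det(I+MM').$$
The right-hand side equals $\det(I+MM')\,v'(I+MM')^{-1}v$. Since $v$ is arbitrary,
$$\mathbb E[\Pi_{\tilde S}\mid\ell]=P(\alpha\gamma^\ell). \tag{15}$$

**• The size.** Sets of positive probability have independent columns, so $\mathbb E[|\tilde S|\mid\ell]=\operatorname{tr}P(\alpha\gamma^\ell)$. An eigenvalue $p$ of $P_\ell$ corresponds to the eigenvalue
$$\phi(p)=\frac{\alpha p}{1-(1-\alpha)p}$$
of $P(\alpha\gamma^\ell)$. Note that $\alpha/(1-\alpha)=\eta/2$. If $p\le\eta/2$, the denominator is at least $1-\alpha$, so $\phi(p)\le\eta p/2$. If $p\ge\eta/2$, then
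$$p\big(1-(1-\alpha)p\big)-\alpha=(1-p)\big((1-\alpha)p-\alpha\big)\ge0,$$
so $\phi(p)\le p^2$. Hence $\mathbb E[|\tilde S|\mid\ell]\le E_\ell$, and (7) gives the first claim.

**• The error.** Since $\Sigma(\alpha\gamma^\ell)\succeq\alpha\Sigma(\gamma^\ell)$, we have $N(\alpha\gamma^\ell)\preceq N_\ell/\alpha$. By (A2), (15) and (6),
$$\mathbb E\|\Pi_{\tilde S}y-Ax\|_2^2\le\mathbb E\operatorname{tr}\big((I-\Pi_{\tilde S})G\big)+\mathbb E|\tilde S|\le\frac H\alpha+2\chi K .$$
The second claim follows from $H\le1.11\chi K$ and $1/\alpha\le101/\epsilon$. ∎

**Remark 1.** Some restriction on the correlation of the sources is unavoidable in Theorem 3. Foster, Karloff and Thaler [10] consider a Boolean matrix $B$ with the promise that $Bx^*=\mathbf 1$ for some $K$-sparse $x^*$. Their theorem implies that no polynomial-time algorithm finds an $O(K)$-sparse vector with squared residual $O(n)$, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(n^{\operatorname{polylog}n})$. For the fully correlated sources $x=\pm x^*$, with a single random sign, one can generate measurement vectors without knowing $x^*$. Under the same complexity assumption, the conclusion of Theorem 3 therefore cannot be achieved for these sources with a constant in place of $\chi$. See [22] for a related worst-case barrier in terms of the condition number of $A$.

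## V. Conclusion and Discussion

We showed that polylogarithmically many random measurement vectors give nearly the universality that MUSIC obtains from $K$ of them. For uncorrelated sources, a quantitative Kruskal rank condition of order $(1+\epsilon)K$ suffices for exact recovery in polynomial time. Near-oracle denoising needs no condition on the sampling matrix at all.

The results have limits. The constants in (4) are large and have not been optimized, and we report no experiments. The bound improves on $r=K$ only when $K$ exceeds a polylogarithmic quantity. It gives no improvement when $\nu_k$ is exponentially small in $K$, as happens in severe super-resolution.

Three questions remain open. The first is whether the factor $\log\rho$ can be removed by reusing measurement vectors. The second is whether the order $(1+\epsilon)K$ can be lowered to $K+1$. The third is whether the linear dependence on $\chi$ is necessary for polynomial-time algorithms when $r\ll K$.

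## Appendix A. Proof of Lemma 1

Let $\lambda\ge1$ be the largest eigenvalue of the correlation matrix, and let $D=\lambda\operatorname{diag}(C_{11},\dots,C_{nn})$. Then $C\preceq D\preceq\chi C$, and $D_{jj}=0$ for $j\notin S$. For $j\in S$,
$$C_{jj}a_ja_j'\preceq ADA'\preceq\chi G\preceq\chi R. \tag{16}$$
In particular, $a_j$ lies in the range of $R$.

(i) The nonzero eigenvalues of $R$ are at most $\rho$, so $q_j^*\ge1/\rho$. Evaluating (16) on the vector $R^\dagger a_j$ gives $C_{jj}(q_j^*)^2\le\chi q_j^*$.

(ii) Since $a_j$ lies in the range of $R$, the Cauchy–Schwarz inequality gives
$$q_j=(R^{1/2}Na_j)'\big((R^\dagger)^{1/2}a_j\big)\le\sqrt{s_jq_j^*}.$$

(iii) Since $G\preceq ADA'\preceq\chi G$,
$$\operatorname{tr}(NG)\le\sum_{j\in S}D_{jj}q_j\le c\sum_{j\in S}D_{jj}q_j^*=c\operatorname{tr}(R^\dagger ADA')\le c\chi d .$$

(iv) Since $G\preceq R$, the range of $G$ lies in the range of $R$, where $R^\dagger\succeq I/\rho$. This gives the lower bound. The matrix $(R^\dagger)^{1/2}G(R^\dagger)^{1/2}$ has rank at most $K$ and eigenvalues in $[0,1]$, which gives the upper bound. ∎

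## Appendix B. Proofs of Lemmas 2 and 3

### A. Proof of Lemma 2

Let $\Delta=\eta\sum_{j\in B}\gamma_ja_ja_j'$, so that $\Sigma(\gamma^+)=\Sigma+\Delta$. Put $Z=N^{1/2}\Delta N^{1/2}$. Since $\Delta\preceq\eta\Sigma$, we have $0\preceq Z\preceq\eta I$. The log-determinant increases by
$$\log\det(I+Z)\le\operatorname{tr}Z=\eta\sum_{j\in B}\gamma_jq_j .$$
Also,
$$N-N(\gamma^+)=N^{1/2}Z(I+Z)^{-1}N^{1/2}\succeq\frac1\tau N\Delta N .$$
Since $Q\preceq I$ and $t\le1$, we have $I+tG\succeq tR$. The trace term of $F_t$ therefore decreases by at least
$$\frac t\tau\operatorname{tr}(N\Delta NR)=\frac{\eta t}{\tau}\sum_{j\in B}\gamma_js_j .$$
Combining the two bounds proves the lemma. ∎

### B. Proof of Lemma 3

Let $\mu=\eta/\tau$, so that $\mu/(1-\mu)=\eta$. Then
$$\Sigma(\gamma/\tau)=\frac{\Sigma+\eta I}{\tau}=\Sigma\,(I-\mu P).$$
The matrices $\Sigma$, $N$ and $P$ commute, and $0\preceq P\preceq I$. Hence
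$$\log\det\Sigma(\gamma/\tau)\le\log\det\Sigma-\mu\operatorname{tr}P,\qquad N(\gamma/\tau)\preceq N+\eta NP\preceq\tau N .$$
Using $NP=P-P^2=N-N^2$, we obtain
$$\begin{aligned}F_t(\gamma/\tau)-F_t(\gamma)&\le-\tau\eta\operatorname{tr}P+\eta\operatorname{tr}(NP)+\eta t\operatorname{tr}(NPG)\\&=\eta\big[t\operatorname{tr}(NG)-t\operatorname{tr}(N^2G)-\operatorname{tr}P^2-\eta\operatorname{tr}P\big].\end{aligned}$$
Adding $\gamma_0$ to every weight can only decrease $N$. It increases $\log\det\Sigma$ by at most $\gamma_0\operatorname{tr}(AA')=\eta^2$. So it increases $F_t$ by at most $\tau^2\eta^2\le2\eta^2$. ∎

## Appendix C. Proof of Lemma 4

Fix $u$ and let $s=\mathbb E(u'y)^2$. If $s=0$, the estimate is zero almost surely. Otherwise, by (A4) and Chebyshev's inequality, a group average differs from $s$ by more than $\eta s/\tau$ with probability at most $\tau^2/16\le1/8$. In the remaining cases it lies in $[s/\tau,\tau s]$. The median leaves this interval only if at least half of the $g$ averages do. This has probability at most $2^g8^{-g/2}\le\beta$.

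At the start of a round, the weights are determined by earlier batches. Conditionally on these batches, each index is inaccurate with probability at most $\beta$.

By (2), the sum in (E1) has conditional mean at most $\beta\operatorname{tr}P$. By Markov's inequality, (E1) fails in a given round with probability at most $4T\beta/\eta$. There are $LT$ rounds, so (E1) fails with probability at most $4LT^2\beta/\eta=\zeta/4$.

For (E2), fix a stage and an index. By successive conditioning, the index is inaccurate in $U$ prescribed rounds with probability at most $\beta^U$. It is thus inaccurate in at least $U$ of the $2U$ rounds with probability at most $(4\beta)^U$. We have $4\beta\le\zeta/(4L)\le\frac12$ and $U\ge1+\log_2n$. Therefore
$$nL(4\beta)^U\le nL\cdot\frac{\zeta}{4L}\cdot2^{-(U-1)}\le\frac\zeta4 .$$
A union bound completes the proof. ∎

## Appendix D. Proof of Proposition 3

Let $p=m-k+1\ge\epsilon k$ and $h=\theta\zeta n^{-1/\epsilon}$. Fix a set $J$ of size $k$ and an index $j\in J$. Condition on the vectors $b_i$ with $i\in J\setminus\{j\}$, and choose $p$ orthonormal vectors orthogonal to them.

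The coordinates of $b_j$ along these vectors are independent Gaussian variables of variance $\theta^2$. Each lies in $[-h,h]$ with probability at most $h/\theta$. So $b_j$ is within distance $h$ of the span of the others with probability at most $(h/\theta)^p\le\zeta n^{-k}$. There are at most $n^k$ pairs $(J,j)$. Hence all these distances exceed $h$ with probability at least $1-\zeta$.

Next, $\mathbb E\sum_j\|b_j\|_2^2\le2mn$. By Markov's inequality, $\max_j\|b_j\|_2^2\le2mn/\zeta$ with probability at least $1-\zeta$.

Suppose both events hold. Any unit vector $z\in\mathbb R^J$ has an entry with $|z_j|\ge k^{-1/2}$. Therefore
$$\|A_Jz\|_2\ge\frac{|z_j|\,h}{\|b_j\|_2}\ge h\sqrt{\frac{\zeta}{2kmn}},$$
which is the claimed bound. ∎
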